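\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\stab}{\operatorname{stab}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title[Piecewise periodicity of joint co-tiles]{An elementary proof of the piecewise periodicity of joint co-tiles in $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greenfeld and Tao showed that every tiling of $\Z^2$ by translates of a finite set splits into finitely many $1$-periodic sets. Meyerovitch, Sanadhya and Solomon extended this to $\Z^d$: a joint co-tile of $d-1$ independent tiles splits into finitely many $(d-1)$-periodic sets, provided that the tiles satisfy an extra condition, property $(\star)$. Both proofs pass through a real-valued decomposition, polynomial maps modulo $1$ and Weyl's equidistribution theorem. We give a short, self-contained proof in which a nearest-point argument replaces these tools. It treats all $d\ge2$ at once and shows that property $(\star)$ can be dropped. Bhattacharya's theorem and its recent extension by Tan and Zhang follow by the pigeonhole principle.
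\end{abstract}

\maketitle

\section{Introduction}

Let $F\subset\Z^d$ be finite. A set $A\subseteq\Z^d$ is a \emph{co-tile} of the \emph{tile} $F$ if the translates $A+v$, $v\in F$, partition $\Z^d$. We then write $F\oplus A=\Z^d$. In terms of convolution, the condition reads $\ind_F*\ind_A=1$. A \emph{joint co-tile} of $F_1,\dots,F_k$ is a set that is a co-tile of each of them.

By a \emph{lattice} we mean a subgroup of finite index in $\Z^d$. A subset of $\Z^d$ is \emph{$k$-periodic} if it is invariant under some subgroup of rank $k$, and \emph{periodic} if it is invariant under a lattice. It is \emph{piecewise $k$-periodic} if it is a finite disjoint union of $k$-periodic sets.

In $\Z$ all co-tiles are periodic, by a theorem of Newman \cite{N}. In $\Z^2$, Bhattacharya \cite{B} showed that a tile with a co-tile has a periodic one, and Greenfeld and Tao \cite{GT21} showed that every co-tile is piecewise $1$-periodic. In high dimensions a tile may have only non-periodic co-tiles \cite{GT24}, and such a tile has now been announced in $\Z^3$ \cite{O}.

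Meyerovitch, Sanadhya and Solomon \cite{MSS} found that the positive results persist in every dimension when enough tiling equations are imposed. Put $F^*=F\setminus\{0\}$. A tuple $(F_1,\dots,F_k)$ of finite sets containing $0$ is \emph{independent} if every $(v_1,\dots,v_k)\in F_1^*\times\dots\times F_k^*$ is linearly independent. An independent $(d-1)$-tuple has \emph{property $(\star)$} if, moreover, the hyperplane $\spn(v_1,\dots,v_{d-1})$ determines $v_1,\dots,v_{d-2}$. The main theorem of that paper \cite[Theorem 1.6]{MSS} says that under property $(\star)$ all joint co-tiles are piecewise $(d-1)$-periodic. We give a simpler proof, which needs only independence.

\begin{thm}\label{thm:main}
Let $d\ge2$ and let $(F_1,\dots,F_{d-1})$ be an independent tuple of tiles in $\Z^d$. Then every joint co-tile of $F_1,\dots,F_{d-1}$ is piecewise $(d-1)$-periodic.
\end{thm}

\begin{example}
The pair $F_1=\{0,e_1,2e_1\}$, $F_2=\{0,e_2,2e_2\}$ in $\Z^3$ is independent but lacks property $(\star)$. For any $a:\Z\to\Z/3\Z$, the set $\{x: x_1+x_2\equiv a(x_3) \bmod 3\}$ is a joint co-tile. It is $2$-periodic, and in general not periodic.
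\end{example}

We also give a short proof of the passage from piecewise periodicity to periodicity.

\begin{thm}[{\cite[Theorem 1.3]{MSS}}]\label{thm:periodic}
A finite family of tiles in $\Z^d$ that has a piecewise $(d-1)$-periodic joint co-tile has a periodic one.
\end{thm}

Together, the two theorems give the following statement. It is due to Bhattacharya for $d=2$, to \cite[Corollary 1.7]{MSS} under property $(\star)$, and to Tan and Zhang \cite{TZ} in general.

\begin{cor}\label{cor:main}
Let $d\ge 2$. If $d-1$ independent tiles in $\Z^d$ have a joint co-tile, then they have a periodic joint co-tile.
\end{cor}

The proof of \cite[Theorem 1.6]{MSS} follows the planar strategy of \cite{B,GT21}, and quotes \cite{GT21} for $d=2$. It builds a tree of $[0,1]$-valued functions from $\ind_A$, shows that suitable sums of them are polynomial maps modulo $1$, and applies Weyl's theorem at each level of the tree. Tan and Zhang, extending a method of \cite{GT25}, also use a real-valued decomposition and Weyl's theorem, together with an invariant measure and a variance computation. They modify the given co-tile, and so obtain Corollary~\ref{cor:main} but not Theorem~\ref{thm:main}. As far as we know, Theorem~\ref{thm:main} is new without property $(\star)$, and the proof below is new even for $d=2$.

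Our argument works with the co-tile $A$ itself. We describe it ignoring the passage to sublattices. Let $v$ be a non-zero element of a tile. If $A$ has no period in the direction $v$, then two different translates of $A$ along $v$ agree on a large ball. At the nearest point where they disagree, one of them must contain a large piece of a hyperplane transversal to $v$. Hence the lines in direction $v$ through points of $A$ cover arbitrarily large balls. By the dilation lemma, $A+v$ avoids these lines. The same nearest-point argument then shows that $A+v$ has all the periods of $A$, and one more. Since the sets $A+v$ partition the complement of $A$, we can conclude by induction on the number of periods.

Several ingredients are borrowed. The dilation lemma appears in \cite{T,Sz,KS,B,GT21}. Annihilation by products of difference operators is due to Kari and Szabados \cite{KS}, and was applied to joint co-tiles by Herva and Kari \cite{HK}. We obtain it by the averaging used in \cite{GT21,MSS}. Passing from agreement on large balls to agreement on a half-space is a standard device in the study of expansive directions, see Boyle and Lind \cite{BL}. It has been combined with difference operators by Kari and Moutot \cite{KM} and by Kari \cite{K}. What we add is the dichotomy of Proposition~\ref{prop:dichotomy} and the induction based on it.

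Section~\ref{sec:prelim} proves three preliminary lemmas, and Section~\ref{sec:dichotomy} proves the dichotomy. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main} and Theorem~\ref{thm:periodic} in Section~\ref{sec:periodic}. Section~\ref{sec:comments} collects some comments.

\section{Preliminaries}\label{sec:prelim}

For a function $g$ and a vector $h$, put $D_hg(x)=g(x)-g(x-h)$. These operators commute with one another and with convolution. All hyperplanes pass through the origin, and a hyperplane is \emph{rational} if it is spanned by integer vectors. We use freely that translates of joint co-tiles are joint co-tiles, and that the intersection of a $k$-periodic set with a lattice is $k$-periodic.

In the first two lemmas, $A$ is a joint co-tile of finite sets $F_1,\dots,F_k\supsetneq\{0\}$, and
\[
q=\bigl(\max_i|F_i|\bigr)!\,.
\]

\begin{lemma}[Dilation lemma]\label{lem:dilation}
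If $r\ge1$ is coprime to $q$, then $rF_i\oplus A=\Z^d$ for every $i$. In particular,
\begin{equation}\label{eq:avoid}
(A+\Z qv)\cap(A+v)=\emptyset\qquad\text{for all }v\in F_i^*.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $F\oplus A=\Z^d$ and that $p>|F|$ is prime. The $p$-th convolution power $\ind_F^{*p}$ is congruent to $\ind_{pF}$ modulo $p$, so
\[
\ind_{pF}*\ind_A\equiv\ind_F^{*p}*\ind_A=|F|^{p-1}\equiv1\pmod p .
\]
The left side takes values in $\{0,\dots,|F|\}$, so it equals $1$. Applying this to the prime factors of $r$ one at a time gives the first assertion. Thus the symmetric set $A-A$ contains no vector $rv$ with $v\in F_i^*$ and $r\in\Z$ coprime to $q$. Taking $r\equiv1\pmod q$ gives \eqref{eq:avoid}.
\end{proof}

\begin{lemma}\label{lem:differences}
Let $h_1,\dots,h_m\in\Z^d$. Suppose that for every $(v_1,\dots,v_k)\in F_1^*\times\dots\times F_k^*$, the group $\Z qv_1+\dots+\Z qv_k$ contains some $h_j$. Then $D_{h_1}\cdots D_{h_m}\ind_A=0$.
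\end{lemma}

\begin{proof}
Let $g=D_{h_1}\cdots D_{h_m}\ind_A$. For positive $r\equiv1\pmod q$, Lemma~\ref{lem:dilation} gives $\ind_{rF_i}*g=0$, that is, $g(x)=-\sum_{v\in F_i^*}g(x-rv)$. Using this once for each $i$, we get
\[
g(x)=(-1)^k\sum_{(v_1,\dots,v_k)\in F_1^*\times\dots\times F_k^*}g\Bigl(x-\sum_{i=1}^k(1+n_iq)v_i\Bigr)
\qquad\text{for all }n_1,\dots,n_k\ge1 .
\]
Fix $x$ and $(v_1,\dots,v_k)$. By hypothesis $g=D_hg'$, with $g'$ bounded and $h=\sum_i a_iqv_i$ for some $a\in\Z^k$. As a function of $n=(n_1,\dots,n_k)$, the corresponding summand therefore has the form $\psi(n)-\psi(n+a)$ with $\psi$ bounded on $\Z^k$. Its average over $\{1,\dots,R\}^k$ tends to $0$ as $R\to\infty$. Hence $g(x)=0$.
\end{proof}

Any piecewise $(d-1)$-periodic set can be written as $E_1\uplus\dots\uplus E_s$, where $E_a$ is invariant under a group $L_a$ of rank $d-1$ and the groups $L_a$ span distinct hyperplanes. To achieve this, merge pieces whose groups span the same hyperplane, and intersect those groups. We call such a decomposition \emph{reduced}. The next lemma uses only that non-parallel hyperplanes cross, an observation that also enters the proof of \cite[Lemma 5.2]{MSS}.

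\begin{lemma}\label{lem:crossing}
In a reduced decomposition, no coset of the lattice $\Lambda=\bigcap_{a\ne b}(L_a+L_b)$ meets two of the sets $E_a$. (If $s=1$, take $\Lambda=\Z^d$.) Consequently, the complement of a piecewise $(d-1)$-periodic set is piecewise $(d-1)$-periodic.
\end{lemma}

\begin{proof}
Suppose that $x\in E_a$, $y\in E_b$, $a\neq b$ and $x-y\in\Lambda$. Then $x+L_a\subseteq E_a$ meets $y+L_b\subseteq E_b$, contradicting disjointness. So for each coset $C$ of $\Lambda$ there is an $a$ with $C\setminus\bigcup_bE_b=C\setminus E_a$, and this set is invariant under $\Lambda\cap L_a$.
\end{proof}

\section{A dichotomy for sets with disjoint projections}\label{sec:dichotomy}

This section does not involve tilings. Fix a lattice $\Lambda\le\Z^d$ and a finite set $\cH$ of rational hyperplanes. All translations in this section are by elements of $\Lambda$, and $\stab(B)=\{w\in\Lambda:B+w=B\}$.

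\begin{definition}
A function $g:\Lambda\to\Z$ has \emph{type $\cH$} if $D_{h_1}\cdots D_{h_m}g=0$ for every list $h_1,\dots,h_m\in\Lambda$, $m\ge0$, such that each $V\in\cH$ contains some $h_j$. A subset of $\Lambda$ has type $\cH$ if its indicator function does.
\end{definition}

Type $\cH$ is preserved by translations and by pointwise limits. For $h\in\Lambda$, put
\[
\cH_h=\{V\in\cH: h\notin V\}.
\]
If $g$ has type $\cH$, then $D_hg$ has type $\cH_h$, as one sees by appending $h$ to the list.

\begin{prop}\label{prop:dichotomy}
Let $h\in\Lambda$ satisfy $\Lambda\subseteq V+\Z h$ for all $V\in\cH_h$. Let $B,B'\subseteq\Lambda$ be sets of type $\cH$ with $(B+\Z h)\cap B'=\emptyset$. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] $B$ is invariant under a positive multiple of $h$;
\item[(b)] $B'$ is invariant under $\stab(B)+\Z h$.
\end{enumerate}
\end{prop}

The proof consists of two applications of the following lemma, the first with $w=0$.

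\begin{lemma}[Nearest-point lemma]\label{lem:nearest}
Let $w\in\Lambda$, and let $g_1,g_2,\ldots:\Lambda\to\{-1,0,1\}$ be functions of type $\cH$, none identically zero. Suppose that $g_j$ vanishes at all points within distance $j$ of $\R w$. Then there is $V\in\cH$ with $w\in V$ such that every finite subset of $V\cap\Lambda$ has a translate on which some $g_j$ is a non-zero constant.
\end{lemma}

\begin{proof}
Let $\pi$ be the orthogonal projection onto $w^\perp$. Since $w$ is an integer vector, $\pi(\Lambda)$ is a discrete group. So we can choose $x_j$ with $g_j(x_j)\ne0$ and $\|\pi x_j\|$ minimal. Note that $\|\pi x_j\|>j$. After passing to a subsequence, $\pi x_j/\|\pi x_j\|$ converges to a unit vector $\xi\perp w$, and $g_j(x_j+\cdot)$ converges pointwise to a function $g$ of type $\cH$ with $g(0)\ne0$. If $\langle y,\xi\rangle<0$, then
\[
\|\pi(x_j+y)\|^2-\|\pi x_j\|^2=2\langle y,\pi x_j\rangle+\|\pi y\|^2\longrightarrow-\infty .
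\]
By the minimality of $\|\pi x_j\|$, it follows that
\begin{equation}\label{eq:halfspace}
g(y)=0\qquad\text{for all }y\in\Lambda\text{ with }\langle y,\xi\rangle<0 .
\end{equation}

Let $V=\xi^\perp$, so that $w\in V$. For each $W\in\cH\setminus\{V\}$ choose $h_W\in W\cap\Lambda$ with $\langle h_W,\xi\rangle>0$, which is possible because $W\cap\Lambda$ spans $W$. Set
\[
G=\Bigl(\prod_{W\in\cH\setminus\{V\}}D_{h_W}\Bigr)g .
\]
Expanding the product and using \eqref{eq:halfspace}, we see that $G=g$ on $V\cap\Lambda$. In particular $G(0)\neq0$. As $g$ has type $\cH$, this forces $V\in\cH$. The type of $g$ also gives $D_uG=0$ for all $u\in V\cap\Lambda$. So $g$ equals the non-zero constant $g(0)$ on $V\cap\Lambda$. Finally, on any finite set, $g_j(x_j+\cdot)$ agrees with $g$ far enough along the subsequence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dichotomy}]
Suppose that (a) fails, so that the sets $B+nh$, $n\in\Z$, are distinct. For each $j$, two of them agree on the closed ball of radius $j$ about $0$, by the pigeonhole principle. Let $g_j$ be the difference of their indicators. It is a translate of $D_{nh}\ind_B$ for some $n\ne0$, so it has type $\cH_h$. Apply Lemma~\ref{lem:nearest} with $w=0$ and the family $\cH_h$. A set on which $g_j$ is a non-zero constant lies in a translate of $B$. So we obtain $V\in\cH_h$ such that $B$ contains a translate of every finite subset of $V\cap\Lambda$. Since $\Lambda=(V\cap\Lambda)+\Z h$, the set
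\[
S=B+\Z h
\]
contains a translate of every finite subset of $\Lambda$.

Now let $w\in\stab(B)+\Z h$, so that $S+w=S$. The set $T_j$ of points of $\Lambda$ within distance $j$ of $\R w$ is the sum of a finite set and $\Z w$. Hence $S$ contains a translate $z_j+T_j$. The function $g=D_w\ind_{B'}$ has type $\cH_w$, and it vanishes on $S$ because $S$ is $w$-invariant and disjoint from $B'$. If $g$ were not identically zero, Lemma~\ref{lem:nearest} applied to the functions $g(z_j+\cdot)$ would give a hyperplane in $\cH_w$ containing $w$. There is no such hyperplane, so $B'+w=B'$.
\end{proof}

\section{Independence implies piecewise $(d-1)$-periodicity}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If some $F_i$ equals $\{0\}$, the only possible joint co-tile is $\Z^d$. So assume that all $F_i^*$ are non-empty, and let $q$ be as in Section~\ref{sec:prelim}. Let $\cH$ be the set of hyperplanes $\spn(v_1,\dots,v_{d-1})$ with $v_i\in F_i^*$. Choose a positive multiple $N$ of $q$ such that
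\begin{enumerate}
\item[(i)] $N\Z^d\cap\spn(v_1,\dots,v_{d-1})\subseteq\Z qv_1+\dots+\Z qv_{d-1}$ for all choices of $v_i\in F_i^*$;
\item[(ii)] $N\Z^d\subseteq V+\Z v$ for all $V\in\cH$ and all $v\in\bigcup_iF_i^*$ with $v\notin V$.
\end{enumerate}
Each of these finitely many inclusions holds once $N$ is sufficiently divisible. By (i) and Lemma~\ref{lem:differences}, for every joint co-tile $A$ and every lattice $\Lambda\le N\Z^d$, the subset $A\cap\Lambda$ of $\Lambda$ has type $\cH$.

We prove the following claim for $k=d-1,d-2,\dots,0$.

\medskip
\noindent\textbf{Claim.} \emph{Let $A$ be a joint co-tile and $n$ a positive multiple of $N$. If $A\cap n\Z^d$ is $k$-periodic, then it is piecewise $(d-1)$-periodic.}
\medskip

Every set is $0$-periodic. So the case $k=0$, applied to translates of $A$, shows that $A$ meets each coset of $N\Z^d$ in a piecewise $(d-1)$-periodic set. This gives the theorem.

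For $k=d-1$ there is nothing to prove. Let $k\le d-2$, assume the claim for $k+1$, and suppose that $A\cap n\Z^d$ is invariant under a group $L$ of rank $k$. Put $\Gamma=nN\Z^d$. It suffices to show that $A\cap\Gamma$ is piecewise $(d-1)$-periodic. Indeed, the other cosets of $\Gamma$ in $n\Z^d$ are handled by replacing $A$ with $A-x$, $x\in n\Z^d$, which satisfies the same hypothesis. We may also assume that $A\cap\Gamma$ is not $(k+1)$-periodic, since otherwise the claim for $k+1$ applies.

The space $\spn L$ does not contain $d-1$ linearly independent vectors. By independence, it is therefore disjoint from some $F_i^*$. Fix this $i$. For $v\in F_i^*$, set
\[
h=nv,\qquad \Lambda=\Gamma+\Z h,\qquad B=A\cap\Lambda,\qquad B'=(A+v)\cap\Lambda .
\]
Since $\Lambda\le n\Z^d\le N\Z^d$, both $B$ and $B'$ have type $\cH$. Multiplying (ii) by $n$ gives $\Lambda\subseteq V+\Z h$ for all $V\in\cH_h$, and \eqref{eq:avoid} gives $(B+\Z h)\cap B'=\emptyset$. Thus Proposition~\ref{prop:dichotomy} applies. The set $B$ is invariant under $L\cap\Gamma$, and $h\notin\spn L$. So alternative (a) would make $B$, and with it $A\cap\Gamma$, a $(k+1)$-periodic set. Hence (b) holds, and $(A+v)\cap\Gamma=B'\cap\Gamma$ is $(k+1)$-periodic.

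By the claim for $k+1$, applied to the joint co-tile $A+v$, the set $(A+v)\cap\Gamma$ is piecewise $(d-1)$-periodic for every $v\in F_i^*$. Since $F_i\oplus A=\Z^d$, the same is true of
\[
\Z^d\setminus(A\cap\Gamma)=(\Z^d\setminus\Gamma)\uplus\biguplus_{v\in F_i^*}\bigl((A+v)\cap\Gamma\bigr).
\]
By Lemma~\ref{lem:crossing}, it is also true of $A\cap\Gamma$.
\end{proof}

\section{From piecewise periodic co-tiles to periodic ones}\label{sec:periodic}

Here Lemma~\ref{lem:crossing} takes the place of the polynomial maps used in \cite[Section 6]{MSS}. The rest is the usual pigeonhole argument, as in \cite{B} and \cite[Section 2.1]{MSS}.

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Let $A=A_1\uplus\dots\uplus A_s$ be a reduced decomposition of a joint co-tile of $F_1,\dots,F_k$, with groups $L_a$, and let $\Lambda$ be as in Lemma~\ref{lem:crossing}. For each $i$, the $L_a$-invariant sets $F_i+A_a$ form a reduced decomposition of $\Z^d$. By that lemma, each of them is a union of cosets of $\Lambda$. Thus all the functions $\ind_{F_i}*\ind_{A_a}$ are $\Lambda$-invariant.

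Fix $a$. Choose a non-zero homomorphism $\ell:\Z^d\to\Z$ vanishing on $L_a$, a bound $R$ for $|\ell|$ on $\bigcup_iF_i$, and $e\in\Lambda$ with $\ell(e)>R$. The slab $\{|\ell|\le R\}$ is a finite union of cosets of $L_a$, so two of the sets $A_a-ne$, $n\ge0$, agree on it. Call them $C$ and $C-t$, where $t$ is a positive multiple of $e$. Let $B_a$ be the $t$-invariant set that agrees with $C$ on $\{0\le\ell<\ell(t)\}$. It is invariant under the lattice $L_a+\Z t$. By the choice of $t$, it agrees with $C$ on $\{-R\le\ell<\ell(t)+R\}$. So for all $i$ we have
\[
\ind_{F_i}*\ind_{B_a}=\ind_{F_i}*\ind_C=\ind_{F_i}*\ind_{A_a}
\]
on $\{0\le\ell<\ell(t)\}$, and then everywhere by $t$-invariance.

The periodic function $f=\sum_a\ind_{B_a}$ therefore satisfies $\ind_{F_i}*f=1$ for all $i$. Its values are non-negative integers, so these equations make it the indicator of a joint co-tile.
\end{proof}

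\section{Further comments}\label{sec:comments}

\subsection{Joint co-tiles of $d$ independent tiles}
The generalization of Newman's theorem in \cite[Theorem 1.2]{MSS} is the case $k=d$, $m=1$ of Lemma~\ref{lem:differences}. Every joint co-tile of $d$ independent tiles is invariant under the intersection of the finitely many lattices $\Z qv_1+\dots+\Z qv_d$, so there are only finitely many joint co-tiles. Periodicity also holds for any bounded $f:\Z^d\to\Z$ with $\ind_{F_i}*f=1$ for all $i$. Indeed, $\ind_F*f$ and $\ind_{pF}*f$ both take values in $[\,|F|\min f,|F|\max f\,]$, so the dilation argument works once $q$ is enlarged. The rest of the proof of Lemma~\ref{lem:differences} needs only boundedness.

\subsection{The real-valued decomposition}
We did not use the decomposition of \cite[Theorem 1.1]{MSS}. For comparison, its proof can be condensed as follows. For bounded $g$, let $M_vg(x)$ be a fixed Banach limit of the sequence $g(x-(1+nq)v)$. The operator $M_v$ is linear and positive, fixes constants, preserves all periods and adds the period $qv$. Lemma~\ref{lem:dilation} gives $\ind_A=1-\sum_{v\in F_i^*}M_v\ind_A$. Substituting this into itself for $i=1,\dots,k$ expresses $\ind_A$ as an integer plus $(-1)^k\sum M_{v_1}\cdots M_{v_k}\ind_A$. For independent tiles, each term $\phi$ of the sum is $[0,1]$-valued and $k$-periodic. A negative sign is removed by writing $-\phi=(1-\phi)-1$.

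\subsection{Bounds on the periods}
For $d=2$ and fixed $|F|$, Greenfeld and Tao \cite{GT21} bound the periods polynomially in the diameter of $F$. The pigeonhole step in Proposition~\ref{prop:dichotomy} does not give bounds of that quality. Do polynomial bounds hold in Theorem~\ref{thm:main} for every $d$?

\end{document}
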